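\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{shuffle}
\usepackage{xcolor}
\usepackage[shortlabels]{enumitem}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TS}{T(\R^d)}
\newcommand{\TP}{T^+(\R^d)}
\newcommand{\word}[1]{{\color{blue}\mathtt{#1}}}
\newcommand{\area}{\mathsf{area}}
\newcommand{\arealb}{\overleftarrow{\area}}
\newcommand{\hs}{\mathbin{\succ}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Pol}{\mathscr{P}}
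\newcommand{\Zin}{\mathcal{Z}}
\newcommand{\spann}{\operatorname{span}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{Hall areas freely generate the shuffle algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diehl, Lyons, Preiß and Reizenstein proved that every coordinate of the iterated-integrals signature is a polynomial in iterated signed areas. These areas are redundant, so the polynomial is not unique. We show that, in every dimension and for every Hall set, the areas indexed by Hall trees are \emph{free} generators of the shuffle algebra. This proves a conjecture of Salvi, Diehl, Lyons, Preiß and Reizenstein. The main step is an elimination theorem for areas, which rests on the spectrum of the top-to-random shuffle. For the deformed operation $x\hs y-q\,y\hs x$ on at least two letters, the same conclusion holds if and only if $q$ is not a negative rational number. We also prove the conjecture that left bracketings form a basis for the linear span of iterated areas, and we determine the least degree that a signature coordinate can have as a polynomial in areas.
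\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The signature $S(X)_{0,t}$ of a piecewise smooth path $X$ in $\R^d$ assigns an iterated integral to each word in the letters $\word1,\dots,\word d$. It turns the shuffle product $\shuffle$ of words into the product of real numbers. A generating set of the shuffle algebra $\TS$ is therefore a list of measurements from which all iterated integrals can be recovered by evaluating polynomials. A free generating set is such a list without redundancy.

The half-shuffle $x\hs y$ corresponds to integrating one signature coordinate against another. Its commutator
\[
 \area(x,y):=x\hs y-y\hs x
\]
corresponds to twice the signed area of the planar curve formed by the two coordinates. A binary tree whose leaves are letters defines an \textbf{iterated area}, obtained by applying $\area$ at every inner node. The main theorem of Diehl, Lyons, Preiß and Reizenstein \cite[Section 4]{DLPR} says that the iterated areas generate $\TS$. Their paper ends with the problem of identifying a minimal set of iterated areas that still does so.

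On each level, such a set must be as large as a basis of the free Lie algebra. The standard sets of trees of that size are the Hall sets, of which the bracketed Lyndon words are one example. So one asks:
\begin{center}
 \textit{Is every element of $\TS$ a unique polynomial in the areas of the trees of a Hall set?}
\end{center}
Salvi, Diehl, Lyons, Preiß and Reizenstein \cite{SDLPR} leave this as an open conjecture, and report that it had by then stood for a decade with good computational support. We prove it for all Hall sets and all $d$ (Theorem~\ref{thm:hall} and Corollary~\ref{cor:hall}).

For instance, take a Hall set in which $\word1<\word2<\word3$ precede all other trees. The unique expansions of $\word{112}$ and $\word{123}$ are
\begin{align*}
 \word{112}&=\tfrac16\area(\word1,\area(\word1,\word2))+\tfrac16\,\word1\shuffle\area(\word1,\word2)+\tfrac16\,\word1\shuffle\word1\shuffle\word2,\\
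 \word{123}&=\tfrac16\area(\word2,\area(\word1,\word3))-\tfrac13\area(\word3,\area(\word1,\word2))\\
 &\quad+\tfrac16\,\word2\shuffle\area(\word1,\word3)+\tfrac16\,\word3\shuffle\area(\word1,\word2)+\tfrac16\,\word1\shuffle\word2\shuffle\word3.
\end{align*}

After fixing notation, we compare our results with earlier work in Section~\ref{sec:objectives}. Section~\ref{sec:N} contains the two facts about the top-to-random operator that we need. The first gives the elimination theorem of Section~\ref{sec:elimination}, from which the main theorem follows in Section~\ref{sec:generators}. The second gives a basis of left bracketings in Section~\ref{sec:linear}, where we also treat products of a bounded number of areas. Section~\ref{sec:applications} draws consequences for piecewise linear paths.

\subsection{Notation}

For a possibly infinite alphabet $Z$, let $T(Z)$ be the real vector space with the words in $Z$ as a basis. The empty word is $e$, and the non-empty words span $T^+(Z)$. For $Z=\{\word1,\dots,\word d\}$ we write $\TS$ and $\TP$. The words of length $n$ span $T_n(\R^d)$, and the longer ones span $T_{>n}(\R^d)$.

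Juxtaposition denotes concatenation. The \textbf{shuffle product} $\shuffle$ is commutative and associative, with unit $e$. For subspaces $U,V$ we write $U\shuffle V$ for the span of the products. The \textbf{half-shuffle} is the bilinear map $T(Z)\times T^+(Z)\to T^+(Z)$ with
\[
 u\hs wz:=(u\shuffle w)z
\]
for words $u,w$ and a letter $z$. In particular $e\hs g=g$. For $f,f'\in T(Z)$ and $g,g'\in T^+(Z)$,
\begin{align}
 g\shuffle g'&=g\hs g'+g'\hs g,\label{eq:parts}\\
 f\hs(f'\hs g)&=(f\shuffle f')\hs g.\label{eq:chain}
\end{align}
For $q\in\R$ we define the \textbf{deformed area}
\[
 \area_q(g,g'):=g\hs g'-q\,g'\hs g.
\]
Thus $\area_1=\area$, and $\area_0$ is the half-shuffle.

For a letter $z$, the linear map $\partial_z$ deletes a final $z$: we put $\partial_ze=0$ and $\partial_z(wz')=\delta_{z,z'}w$. Then
\begin{equation}\label{eq:partial}
 \partial_z(f\hs g)=f\shuffle\partial_zg,
\end{equation}
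so $\partial_z$ is a derivation of the shuffle product by \eqref{eq:parts}. An element of $T^+(Z)$ is determined by its images under all the $\partial_z$. Comparing these images gives
\begin{equation}\label{eq:power}
 a^{\shuffle(m-1)}\hs a=\tfrac1m\,a^{\shuffle m},\qquad a\in T^+(Z),\ m\ge1.
\end{equation}

A family $y=(y_z)_{z\in Z}$ in $\TP$ defines a linear \textbf{substitution map}
\[
 \Phi:T(Z)\to\TS,\qquad \Phi(e):=e,\quad\Phi(wz):=\Phi(w)\hs y_z.
\]
It sends $T^+(Z)$ into $\TP$ and respects both $\hs$ and $\shuffle$. This is the freeness of the half-shuffle algebra \cite{Sch}, and follows from \eqref{eq:parts} and \eqref{eq:chain} by induction on the total length of the words. We denote the image of $\Phi$ by $\Zin(y)$. It is a shuffle subalgebra, it contains the $y_z$, and it is closed under $\hs$. We write $\Zin(a,y)$ when an element $a$ is added to the family. The unital shuffle subalgebra generated by $a_1,\dots,a_r$ is $\R[a_1,\dots,a_r]$.

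A \textbf{tree} is a letter or an ordered pair $t=(t',t'')$ of trees, and $|t|$ is its number of leaves. As in \cite{DLPR}, $\A$ is the linear span of all iterated areas, letters included. We put $\A_n:=\A\cap T_n(\R^d)$. The \textbf{left bracketing} of a non-empty word is given by $\arealb(\word i):=\word i$ and $\arealb(w\word i):=\area(\arealb(w),\word i)$, and is extended linearly.

\subsection{Objectives}\label{sec:objectives}

\subsubsection{From Hall integrals to Hall areas}

The generating property of iterated areas was derived in \cite{DLPR} from an algebraic version of work of Rocha \cite{Roc}. A shorter proof was given in \cite[Section 4]{SDLPR}. Explicit free generators inside $\A$ are also constructed in \cite{DLPR}, but they are linear combinations of iterated areas. Linear algebra shows that some set of individual iterated areas generates freely. It does not say which set, nor whether the set can be taken closed under passing to subtrees.

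If the half-shuffle is applied at the nodes of Hall trees, one obtains the Hall integrals. These are known to generate freely, by work of Schützenberger \cite{Sch}, Sussmann \cite{Sus}, and Melançon and Reutenauer \cite{MR}; see \cite[Theorem 5.3]{Reu} and \cite[Section 5]{SDLPR}.

Theorem~\ref{thm:hall} covers $\area_q$ for every real $q$. The case $q=0$ is the classical theorem just quoted, and the case $q=1$ is the conjecture, which to our knowledge has remained open. For $d\ge2$ the statement fails exactly at the negative rationals. We may also let $q\geq0$ vary from tree to tree, so that integrals and areas can be mixed at will.

Removing one generator at a time is Lazard's method \cite{Reu,Vie}. The idea of bringing it to this conjecture is due to \cite{SDLPR}, where it yields an elimination theorem for Hall integrals. Our contribution is the corresponding theorem for areas, Theorem~\ref{thm:elimination}, and in particular the identity of Lemma~\ref{lem:key} that links it to card shuffling.

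\subsubsection{Left bracketings}

Dzhumadil'daev, Ismailov and Mashurov \cite{DIM} described $\A$ in terms of words (Lemma~\ref{lem:DIM} below). It is conjectured in \cite[Section 6]{DLPR} that left bracketings give a basis of $\A$. This was known for $d=2$ \cite{DIM,Rei}. Theorem~\ref{thm:left} proves it for all $d$.

\subsubsection{Degree in the areas}

Instead of using few generators, one may wish to use few multiplications. Theorem~\ref{thm:degree} gives equations and a basis for the space of polynomials of degree at most $k$ in iterated areas. It implies a second strengthening of the main theorem of \cite{DLPR}: the signature is \emph{linear} in the left-bracketed areas, with coefficients that are polynomials in the increments alone.

\section{The top-to-random operator}\label{sec:N}

Let $Z$ be an alphabet and let $q=(q_z)_{z\in Z}$ be real weights. Define
\[
 N_q:T(Z)\to T(Z),\qquad N_qf:=\sum_{z\in Z}q_z\,z\shuffle\partial_zf.
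\]
On words, $N_qe=0$ and $N_q(wz)=q_z\,w\shuffle z$. So the last letter is taken off and put back in all possible positions. If all weights are $1$ we write $N$. Up to normalization, this is the \textbf{top-to-random operator}. Let $J\subset T(Z)$ be the shuffle ideal generated by the letters.

\begin{definition}
 A family of real numbers is \textbf{admissible} if no finite sum of its members, repetitions allowed, is a negative integer.
\end{definition}

Every non-negative family is admissible. A constant family is admissible exactly when its value is not a negative rational.

\begin{lemma}\label{lem:N}\leavevmode
 \begin{enumerate}[(i)]
  \item If $q$ is admissible, then $m+N_q$ is bijective on $T^+(Z)$ for every integer $m\ge1$.
  \item $J\cap\ker N=\{0\}$.
 \end{enumerate}
\end{lemma}

\begin{remark}
 The eigenvalues of the top-to-random shuffle and of its weighted relative, the Tsetlin library, are classical \cite{Pha,DFP,BHR}, and we claim no novelty for this lemma. The ideal $J$ is studied in connection with closed paths in \cite{DPR}. We give a direct proof of what we use.
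\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:N}]
 Let $J^k$ be the $k$-th power of the ideal $J$, with $J^0=T(Z)$. It is spanned by the products $p=z_1\shuffle\dots\shuffle z_k\shuffle w$ of $k$ letters and a word. The map $N_q$ is a derivation, $N_qz=q_zz$ for each letter $z$, and $N_qw\in J$. Hence
 \[
  N_qp\in(q_{z_1}+\dots+q_{z_k})\,p+J^{k+1}.
 \]
 So $N_q$ preserves each $J^k$. The map it induces on $J^k/J^{k+1}$ is diagonalizable, and its eigenvalues are sums of $k$ weights.

 Elements of $J^k$ involve only words of length at least $k$. Any $f\neq0$ therefore lies in $J^k\setminus J^{k+1}$ for some $k\ge0$. If $q$ is admissible, it follows that $(m+N_q)f\notin J^{k+1}$. Thus $m+N_q$ is injective. It preserves the finite-dimensional span of the anagrams of each word, and so it is bijective on $T^+(Z)$. This proves (i).

 If $0\ne f\in J$, then $k\ge1$ and $Nf\in kf+J^{k+1}$, so $Nf\ne0$. This proves (ii).
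\end{proof}

\section{Elimination}\label{sec:elimination}

Throughout this section we fix an element $a\in\TP$, a set $Z$ with a map $\theta:Z\to Z$, real weights $q=(q_z)_{z\in Z}$, and a family $y=(y_z)_{z\in Z}$ in $\TP$ such that
\begin{equation}\label{eq:stable}
 y_{\theta(z)}=\area_{q_z}(a,y_z)\qquad\text{for all }z\in Z.
\end{equation}
In other words, the family is closed under taking deformed areas with $a$. We show that $a$ can then be moved outside all half-shuffles.

\begin{theorem}\label{thm:elimination}
 If $q$ is admissible, then $\Zin(a,y)=\R[a]\shuffle\Zin(y)$.
\end{theorem}

Let $\Phi:T(Z)\to\TS$ be the substitution map of $y$. Define linear maps
\begin{align*}
 \Theta&:T^+(Z)\to T^+(Z), & \Theta(wz)&:=w\,\theta(z),\\
 I_m&:T^+(Z)\to\TP, & I_m(G)&:=a^{\shuffle m}\hs\Phi(G),\qquad m\ge0.
\end{align*}
Note that $I_0$ is the restriction of $\Phi$, and that by \eqref{eq:chain}
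\begin{equation}\label{eq:Im}
 I_m(wz)=\big(a^{\shuffle m}\shuffle\Phi(w)\big)\hs y_z.
\end{equation}
The next identity holds for arbitrary weights. The operator $N_q$ in it acts on words in the alphabet $Z$, before the substitution is made.

\begin{lemma}\label{lem:key}
 For $m\ge1$ and $G\in T^+(Z)$,
 \begin{equation}\label{eq:key}
  I_m\big((m+N_q)G\big)=m\,I_{m-1}(\Theta G)+a^{\shuffle m}\shuffle\Phi(N_qG).
 \end{equation}
\end{lemma}

\begin{proof}
 By linearity we may take $G=wz$. Put $F:=\Phi(w)$, so that $\Phi(N_qG)=q_z\,F\shuffle y_z$. By \eqref{eq:Im} and \eqref{eq:stable}, then \eqref{eq:chain}, and then \eqref{eq:power},
 \begin{align*}
  I_{m-1}(\Theta G)
  &=\big(a^{\shuffle(m-1)}\shuffle F\big)\hs\big(a\hs y_z-q_z\,y_z\hs a\big)\\
  &=\big(a^{\shuffle m}\shuffle F\big)\hs y_z-q_z\,(F\shuffle y_z)\hs\big(a^{\shuffle(m-1)}\hs a\big)\\
  &=I_m(G)-\tfrac1m\,\Phi(N_qG)\hs a^{\shuffle m}.
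 \end{align*}
 By \eqref{eq:parts},
 \[
  \Phi(N_qG)\hs a^{\shuffle m}=a^{\shuffle m}\shuffle\Phi(N_qG)-I_m(N_qG).
 \]
 Substituting this and multiplying by $m$ gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elimination}]
 Put $C:=\R[a]\shuffle\Zin(y)$. Since $\Zin(a,y)$ is a shuffle subalgebra, it contains $C$.

 We first show that $\im I_m\subset C$ for all $m\ge0$. This is clear for $m=0$. If it holds for $m-1$, then the right-hand side of \eqref{eq:key} lies in $C$ for every $G$. By Lemma~\ref{lem:N}(i), every element of $T^+(Z)$ has the form $(m+N_q)G$. Hence it holds for $m$.

 Next we show that $C$ is stable under the maps $f\mapsto f\hs y_z$ and $f\mapsto f\hs a$. It suffices to take $f=a^{\shuffle m}\shuffle\Phi(w)$, with $m\ge0$ and $w$ a word in $Z$. By \eqref{eq:Im}, $f\hs y_z=I_m(wz)\in C$. By \eqref{eq:chain}, \eqref{eq:power} and \eqref{eq:parts},
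 \[
  (m+1)\,f\hs a=\Phi(w)\hs a^{\shuffle(m+1)}=
  \begin{cases}
   a^{\shuffle(m+1)}, & w=e,\\
   a^{\shuffle(m+1)}\shuffle\Phi(w)-I_{m+1}(w), & w\neq e,
  \end{cases}
 \]
 which also lies in $C$.

 By definition, $\Zin(a,y)$ is spanned by the elements obtained from $e$ by applying these maps repeatedly. As $e\in C$, we conclude that $\Zin(a,y)\subset C$.
\end{proof}

\begin{example}
 Let all weights be $1$. On words of length two, $(1+N)(zz')=2zz'+z'z$. For $G=2zz'-z'z$ we get $(1+N)G=3zz'$ and $NG=z\shuffle z'$. Writing $b=y_z$ and $c=y_{z'}$, Equation~\eqref{eq:key} with $m=1$ becomes
 \[
  3\,a\hs(b\hs c)=2\,b\hs\area(a,c)-c\hs\area(a,b)+a\shuffle b\shuffle c.
 \]
 Both orders of $b$ and $c$ are needed on the right. For Hall integrals no such mixing occurs, because $N_q=0$ when all weights vanish.
\end{example}

\section{Free shuffle generators}\label{sec:generators}

We use Hall sets in the general sense of Viennot \cite{Vie}. The order need not be compatible with the number of leaves.

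\begin{definition}
 A \textbf{Hall set} is a set $H$ of trees with a total order $<$ such that:
 \begin{enumerate}[label=(H\arabic*)]
  \item all letters belong to $H$;
  \item $(s,t)\in H$ if and only if $s,t\in H$, $s<t$, and either $t$ is a letter or $t=(t',t'')$ with $t'\le s$;
  \item $s<(s,t)$ whenever $(s,t)\in H$.
 \end{enumerate}
\end{definition}

\begin{remark}
 The convention of \cite[Section 4.1]{Reu}, which is followed in \cite{SDLPR} and includes the Lyndon basis, arises by reflecting all trees and reversing the order. Reflection changes an iterated area only by a sign. The left half-shuffle used in \cite{SDLPR} corresponds to ours under reversal of words, which is an automorphism of the shuffle algebra. So Corollary~\ref{cor:hall} holds in those conventions too.
\end{remark}

We need one classical fact: the Lie bracketings of the trees of a Hall set form a basis of the free Lie algebra (\cite{Vie}, \cite[Theorem 4.9]{Reu}). By the Poincaré--Birkhoff--Witt theorem, this gives the identity of power series
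\begin{equation}\label{eq:count}
 \prod_{h\in H}\frac1{1-\xi^{|h|}}=\frac1{1-d\xi}.
\end{equation}
Thus the polynomial algebra in variables $x_h$ of degree $|h|$ has dimension $d^n$ in degree $n$, as does $\TS$. A graded homomorphism between the two is surjective if and only if it is injective. Consequently, a family of elements of $T_{|h|}(\R^d)$, $h\in H$, generates $\TS$ if and only if it is algebraically independent, and it then generates freely.

\begin{theorem}\label{thm:hall}
 Let $H$ be a Hall set on $\word1,\dots,\word d$, and let a real number $q_h$ be given for each $h\in H$ with $|h|\ge2$. Define $A_h\in T_{|h|}(\R^d)$ by
 \begin{equation}\label{eq:Ah}
  A_{\word i}:=\word i,\qquad A_{(s,t)}:=\area_{q_{(s,t)}}(A_s,A_t).
 \end{equation}
 \begin{enumerate}[(i)]
  \item If $(q_h)_h$ is admissible, then the $A_h$, $h\in H$, freely generate the shuffle algebra $\TS$.
  \item If $d\ge2$ and all $q_h$ equal the same negative rational number, then the $A_h$ do not generate $\TS$ and are algebraically dependent.
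 \end{enumerate}
\end{theorem}

Taking all weights equal to $1$ answers the question of the Introduction.

\begin{corollary}\label{cor:hall}
 For every Hall set $H$, every element of $\TS$ is a shuffle polynomial in the iterated areas of the trees of $H$, in exactly one way.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:hall}(i)]
 Put $q_t:=0$ for trees $t\notin H$. The enlarged family is still admissible, and \eqref{eq:Ah} now defines $A_t\in T_{|t|}(\R^d)$ for every tree $t$.

 Fix $n\ge1$ and let $h_1<\dots<h_r$ be the Hall trees with at most $n$ leaves. Let $Z_0$ be the set of letters. For $k=1,\dots,r$ put
 \[
  \theta_k(t):=(h_k,t),\qquad Z_k:=\big\{\theta_k^{\,j}(t):\ t\in Z_{k-1}\setminus\{h_k\},\ j\ge0\big\}.
 \]
 Write $\Zin_k:=\Zin\big((A_t)_{t\in Z_k}\big)$, so that $\Zin_0=\TS$. Theorem~\ref{thm:elimination} applies with $a=A_{h_k}$, the set $Z_k$, the map $\theta_k$, the family $y_t=A_t$ and the weights $t\mapsto q_{(h_k,t)}$. Since $Z_{k-1}\subset\{h_k\}\cup Z_k$, it gives $\Zin_{k-1}\subset\R[A_{h_k}]\shuffle\Zin_k$. Therefore
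 \begin{equation}\label{eq:iterated}
  \TS=\R[A_{h_1},\dots,A_{h_r}]\shuffle\Zin_r.
 \end{equation}

 Claim: for $1\le k\le r$, every $t\in Z_k$ with $|t|\le n$ has the property
 \[
  (P_k)\qquad t\in H,\quad t>h_k,\quad\text{and $t$ is a letter or $t'\le h_k$.}
 \]
 We use induction on $k$. First let $t\in Z_{k-1}\setminus\{h_k\}$ with $|t|\le n$. If $k=1$, then $t$ is a letter other than $h_1$, so it satisfies $(P_1)$. If $k>1$, then $t$ satisfies $(P_{k-1})$. It is thus one of $h_k,\dots,h_r$, and since $t\neq h_k$ it satisfies $(P_k)$. Next, if any tree $t$ satisfies $(P_k)$, then $(h_k,t)\in H$ by (H2) and $(h_k,t)>h_k$ by (H3). So $\theta_k(t)$ satisfies $(P_k)$ as well. As $\theta_k$ increases the number of leaves, this covers all the trees in the claim.

 No Hall tree with at most $n$ leaves exceeds $h_r$. By the claim, all trees in $Z_r$ have more than $n$ leaves, so $\Zin_r\subset\R e\oplus T_{>n}(\R^d)$. Taking level $n$ in \eqref{eq:iterated} gives
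 \[
  T_n(\R^d)\subset\R[A_{h_1},\dots,A_{h_r}].
 \]
 Since $n$ was arbitrary, the $A_h$ generate $\TS$. By \eqref{eq:count} they do so freely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hall}(ii)]
 Let $a$ be the smallest letter in the order of $H$. By (H3), a Hall tree is at least as large as its leftmost leaf, so $a=\min H$. Put
 \[
  \theta(t):=(a,t),\qquad Z:=\{\theta^j(b):\ b\ne a\text{ a letter},\ j\ge0\}.
 \]
 Then $Z$ is a non-empty subset of $H$, and $y_z:=A_z$ satisfies \eqref{eq:stable}. We use the notation of Section~\ref{sec:elimination} for these data.

 Every Hall tree of the form $(a,t)$ lies in $Z$. Indeed, by (H2) and the minimality of $a$, either $t$ is a letter other than $a$, or $t$ is again a Hall tree with left subtree $a$. For any other Hall tree $(s,t)$ we have $a<s<t$. Induction on $|h|$ now shows that $A_h\in\Zin(y)$ for all $h\in H\setminus\{a\}$.

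 Suppose that the $A_h$ generate $\TS$. Then the map
 \[
  \Psi:\R[x]\otimes T(Z)\to\TS,\qquad x^m\otimes G\mapsto a^{\shuffle m}\shuffle\Phi(G),
 \]
 is surjective. It is graded if the variable $x$ has degree $1$ and $z\in Z$ has degree $|z|$. As $Z$ has $d-1$ elements of each positive degree, the Hilbert series of the domain is
 \[
  \frac1{1-\xi}\cdot\Big(1-\frac{(d-1)\xi}{1-\xi}\Big)^{-1}=\frac1{1-d\xi}.
 \]
 So $\Psi$ is bijective, and it maps $x\R[x]\otimes T(Z)$ onto the ideal $a\shuffle\TS$. Let $\bar I_m$ be $I_m$ followed by the quotient map modulo this ideal. We have just shown that $\bar I_0$ is injective. By Lemma~\ref{lem:key},
 \[
  \bar I_m\circ(m+N_q)=m\,\bar I_{m-1}\circ\Theta,\qquad m\ge1.
 \]
 The map $\Theta$ is injective because $\theta$ is. If $\bar I_{m-1}$ is injective, then so is $m+N_q$. The latter preserves the span of each anagram class, so it is bijective on $T^+(Z)$, and then $\bar I_m$ is injective too. By induction, $m+N_q$ is injective on $T^+(Z)$ for every $m\ge1$.

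 Now write the common weight as $-m/k$ with integers $m,k\ge1$. For $z\in Z$ the derivation property gives $N_q(z^{\shuffle k})=-m\,z^{\shuffle k}$, a contradiction. So the $A_h$ do not generate, and by \eqref{eq:count} they are algebraically dependent.
\end{proof}

One might suspect that Corollary~\ref{cor:hall} holds for any set of trees that gives a basis of the free Lie algebra. This is false.

\begin{proposition}\label{prop:nonhall}
 For $d\ge4$ there is a set of trees whose Lie bracketings form a basis of the free Lie algebra, but whose iterated areas do not generate $\TS$.
\end{proposition}

\begin{proof}
 Consider the left-bracketed trees with leaves $\word{3124}$, $\word{3214}$, $\word{4123}$ and $\word{4213}$. The parts of their Lie bracketings that begin with $\word3$ are, respectively,
 \[
  \word{3124},\qquad\word{3214},\qquad-\word{3412}+\word{3142}+\word{3241}-\word{3214},\qquad-\word{3421}+\word{3241}+\word{3142}-\word{3124}.
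 \]
 These are linearly independent. So the four trees extend to a set of trees whose Lie bracketings form a basis. This set also satisfies \eqref{eq:count}. If its areas generated $\TS$, they would generate freely, and would be linearly independent modulo $\TP\shuffle\TP$.

 Write $\equiv$ for congruence modulo that space. For letters $\word i,\word j,\word k,\word l$ and $f\in\TP$, expansion gives
 \begin{gather*}
  \arealb(\word{ijk}-\word{ikj})=2(\word{ijk}-\word{ikj}),\qquad
  \area(f,\word l)=2f\word l-f\shuffle\word l\equiv2f\word l,\\
  \word{ijkl}+\word{lkji}=\word i\shuffle\word{jkl}-\word{ji}\shuffle\word{kl}+\word{kji}\shuffle\word l\equiv0.
 \end{gather*}
 Hence the four areas are dependent:
 \[
  \arealb(\word{3124}-\word{3214}-\word{4123}+\word{4213})\equiv4(\word{3124}+\word{4213})-4(\word{3214}+\word{4123})\equiv0.\qedhere
 \]
\end{proof}

\section{Linear spans of areas and of their products}\label{sec:linear}

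From now on $N$, $J$ and $\partial_i:=\partial_{\word i}$ refer to the alphabet $\word1,\dots,\word d$. We use the following result of Dzhumadil'daev, Ismailov and Mashurov \cite[Section 2]{DIM}, also recalled in \cite[Section 6]{DLPR}.

\begin{lemma}\label{lem:DIM}
 The letters, together with the elements $w(\word{ij}-\word{ji})$ for words $w$ and letters $\word i<\word j$, form a basis of $\A$.
\end{lemma}

In particular $\dim\A_n=\binom d2d^{n-2}$ for $n\ge2$, and
\begin{equation}\label{eq:anti}
 \partial_i\partial_jf=-\partial_j\partial_if\qquad\text{for all }f\in\A\text{ and all }i,j.
\end{equation}

\subsection{Left bracketings}

\begin{theorem}\label{thm:left}
 For $n\ge2$, the map
 \[
  (\A_n)^d\to\A_{n+1},\qquad(f_1,\dots,f_d)\mapsto\sum_{k=1}^d\area(f_k,\word k),
 \]
 is bijective. Consequently, the elements $\arealb(\word i_1\cdots\word i_n)$ with $\word i_1<\word i_2$ form a basis of $\A_n$.
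\end{theorem}

We begin with a property of those areas that lie in $J$.

\begin{lemma}\label{lem:AJ}
 If $f\in\A\cap J$, then $N\partial_if=0$ for all $i$.
\end{lemma}

\begin{proof}
 By the derivation property and \eqref{eq:anti},
 \begin{equation}\label{eq:dN}
  \partial_iNf=\partial_if+\sum_l\word l\shuffle\partial_i\partial_lf=\partial_if-N\partial_if.
 \end{equation}
 Shuffle the first equality with $\word i$ and sum over $i$. The double sum $\sum_{i,l}\word i\shuffle\word l\shuffle\partial_i\partial_lf$ vanishes by \eqref{eq:anti}, so $N^2f=Nf$. Thus $Nf-f\in J\cap\ker N$, and Lemma~\ref{lem:N}(ii) gives $Nf=f$. Inserting this in \eqref{eq:dN} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:left}]
 The two spaces have the same dimension, so it suffices to prove injectivity. Suppose that $\sum_k(f_k\hs\word k-\word k\hs f_k)=0$. Applying $\partial_j$ and using \eqref{eq:partial}, we get
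 \begin{equation}\label{eq:fj}
  f_j=\sum_k\word k\shuffle\partial_jf_k.
 \end{equation}
 So $f_j\in\A\cap J$, and Lemma~\ref{lem:AJ} shows that $\partial_if_j\in\ker N$ for all $i,j$. Applying $\partial_i$ to \eqref{eq:fj} gives
 \[
  \partial_if_j-\partial_jf_i=\sum_k\word k\shuffle\partial_i\partial_jf_k.
 \]
 The left-hand side is in $\ker N$ and the right-hand side is in $J$. By Lemma~\ref{lem:N}(ii), $\partial_if_j=\partial_jf_i$.

 The array $c_{lij}:=\partial_l\partial_if_j$ is therefore symmetric in its last two indices. By \eqref{eq:anti} it is antisymmetric in its first two. Hence
 \[
  c_{lij}=-c_{ilj}=-c_{ijl}=c_{jil}=c_{jli}=-c_{lji}=-c_{lij},
 \]
 and all $c_{lij}$ vanish. As $f_j$ involves only words of length $n\ge2$, this forces $f_j=0$.

 The statement about bases follows by induction on $n$, starting from the basis $\area(\word i,\word j)$, $\word i<\word j$, of $\A_2$.
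\end{proof}

\subsection{Products of areas}

For $k\ge0$ let
\[
 \Pol_k:=\R e+\sum_{m=1}^k\A^{\shuffle m}
\]
be the space of shuffle polynomials of degree at most $k$ in iterated areas. For $v\in\R^d$ put $\partial_v:=\sum_iv_i\partial_i$. Let $E_0:=\{e\}$, and for $m\ge1$ let $E_m$ be the family of products
\begin{align}
 &\word i_1\shuffle\dots\shuffle\word i_m, && \word i_1\le\dots\le\word i_m,\label{eq:typeA}\\
 &\word i_1\shuffle\dots\shuffle\word i_{m-1}\shuffle\big(w(\word{ij}-\word{ji})\big), && w\text{ a word},\quad\word i<\word j,\quad\word i\le\word i_1\le\dots\le\word i_{m-1}.\label{eq:typeB}
\end{align}

\begin{theorem}\label{thm:degree}
 For every $k\ge0$,
 \[
  \Pol_k=\big\{f\in\TS:\ \partial_v^{k+1}f=0\text{ for all }v\in\R^d\big\},
 \]
 and $E_0\cup\dots\cup E_k$ is a basis of this space.
\end{theorem}

\begin{proof}
 Call the right-hand side $K_k$. By \eqref{eq:anti}, $\partial_v^2$ vanishes on $\A$. For $f_1,\dots,f_m\in\A$, the Leibniz rule therefore gives
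 \begin{equation}\label{eq:leibniz}
  \partial_v^m(f_1\shuffle\dots\shuffle f_m)=m!\,\partial_vf_1\shuffle\dots\shuffle\partial_vf_m,\qquad
  \partial_v^{m+1}(f_1\shuffle\dots\shuffle f_m)=0.
 \end{equation}
 With Lemma~\ref{lem:DIM} we get $\spann(E_0\cup\dots\cup E_k)\subset\Pol_k\subset K_k$. Since $K_0=\R e$, it remains to show that $E_m$ gives a basis of $K_m/K_{m-1}$ for $m\ge1$.

 Regard $v_1,\dots,v_d$ as commuting variables, and let $\R[v]_m$ be the space of homogeneous polynomials of degree $m$. The map $\sigma:=\frac1{m!}\partial_v^m$ embeds $K_m/K_{m-1}$ into the kernel of
 \[
  \partial_v:\R[v]_m\otimes\TS\to\R[v]_{m+1}\otimes\TS.
 \]
 The domain of this last map has a basis consisting of two kinds of elements. The first are the $\nu\otimes e$, with $\nu$ a monomial of degree $m$; they are sent to $0$. The second are the $(\mu/v_j)\otimes w\word j$, with $\mu$ a monomial of degree $m+1$, $v_j$ a variable dividing $\mu$, and $w$ a word; they are sent to $\mu\otimes w$. So the kernel has a basis consisting of the $\nu\otimes e$ and the differences
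 \begin{equation}\label{eq:differences}
  (\mu/v_i)\otimes w\word i-(\mu/v_j)\otimes w\word j,
 \end{equation}
 where $i$ is the least index occurring in $\mu$ and $j>i$ is another index occurring in $\mu$.

 By \eqref{eq:leibniz}, $\sigma$ sends \eqref{eq:typeA} to $v_{i_1}\cdots v_{i_m}\otimes e$. It sends \eqref{eq:typeB} to \eqref{eq:differences} with $\mu=v_iv_jv_{i_1}\cdots v_{i_{m-1}}$. Thus $\sigma$ maps $E_m$ bijectively onto this basis of the kernel, which finishes the proof.
\end{proof}

Every word of length $n$ is annihilated by $\partial_v^{n+1}$, so the $\Pol_k$ exhaust $\TS$. Expanding the last factor of \eqref{eq:typeB} by Theorem~\ref{thm:left}, we obtain the following.

\begin{corollary}\label{cor:linear}
 Let $0\ne f\in\TP$, and let $k$ be the least integer with $\partial_v^{k+1}f=0$ for all $v$. Then $f$ is a finite sum
 \[
  f=\sum_{w\neq e}p_w\shuffle\arealb(w),
 \]
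 where the $p_w$ are shuffle polynomials of degree at most $k-1$ in the letters. No polynomial of degree less than $k$ in iterated areas equals $f$.
\end{corollary}

\begin{remark}
 For $n>k$, the map $\partial_v^{k+1}$ sends $T_n(\R^d)$ onto $\R[v]_{k+1}\otimes T_{n-k-1}(\R^d)$. Hence
 \[
  \dim\big(\Pol_k\cap T_n(\R^d)\big)=d^n-\binom{d+k}{k+1}d^{n-k-1}.
 \]
 In particular no $\Pol_k$ is all of $\TS$, which answers a question in \cite[Section 7.1]{DLPR}.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Piecewise linear paths: degree}

The space $\Pol_1$ is characterized in \cite[Section 5.1]{DLPR} as the set of signature coordinates that stay piecewise linear along piecewise linear paths. This extends to all degrees.

\begin{corollary}\label{cor:pl}
 An element $f\in\TS$ lies in $\Pol_k$ if and only if, for every piecewise linear path $X$, the function $t\mapsto\langle f,S(X)_{0,t}\rangle$ is a polynomial of degree at most $k$ on each linear piece of $X$.
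\end{corollary}

\begin{proof}
 On a piece with velocity $v$, the definition of iterated integrals gives
 \[
  \frac{d^{k+1}}{dt^{k+1}}\big\langle f,S(X)_{0,t}\big\rangle=\big\langle\partial_v^{k+1}f,S(X)_{0,t}\big\rangle.
 \]
 For $f\in\Pol_k$ this vanishes, by Theorem~\ref{thm:degree}. If $f\notin\Pol_k$, choose $v$ with $\partial_v^{k+1}f\ne0$. Every non-zero element of $\TS$ pairs non-trivially with the signature of some piecewise linear path \cite[Section 5.1]{DLPR}. Take such a path for $\partial_v^{k+1}f$ and append a piece with velocity $v$. The derivative above is non-zero at the start of that piece.
\end{proof}

\subsection{Piecewise linear paths: computing the signature}

Let $X$ be piecewise linear, with vertices $x_0=0,x_1,\dots,x_L$ at times $0,1,\dots,L$. For a Hall set $H$ let $A_h$ be the Hall areas, that is, take all weights equal to $1$. Put $x^h_\ell:=\langle A_h,S(X)_{0,\ell}\rangle$. For letters these are the coordinates of the vertices. Each $A_h$ is affine along each piece, so integrating over one piece gives
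\[
 x^{(s,t)}_0=0,\qquad x^{(s,t)}_{\ell+1}=x^{(s,t)}_\ell+x^s_\ell\,x^t_{\ell+1}-x^s_{\ell+1}\,x^t_\ell.
\]
That discrete areas iterate exactly in this way was observed in \cite[Section 5.1]{DLPR}.

Subtrees of Hall trees are Hall trees, so the recursion closes on the Hall trees with at most $n$ leaves. It costs two multiplications per tree and time step. By Corollary~\ref{cor:hall}, the final values $x^h_L$ determine the signature up to level $n$, through polynomials that do not depend on the path. Since the $A_h$ are algebraically independent, no smaller family of signature coordinates has this property.

\section{Conclusion}

Any Hall set selects a free generating set from among the iterated areas, and the left bracketings select a basis of their linear span. Both results come from the top-to-random operator. Elimination uses that it has no negative integer eigenvalue. The basis theorem uses that its kernel meets the ideal of the letters trivially.

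\subsection{Open problems}

\begin{enumerate}
 \item Among the sets of trees that give a basis of the free Lie algebra, which have generating areas? Hall sets do, and the sets of Proposition~\ref{prop:nonhall} do not.
 \item Lemma~\ref{lem:key} leads to a recursive procedure for expanding a word in Hall areas. Is there a closed formula for the coefficients?
 \item Is $\A$ the free Tortkara algebra for $d\ge3$ (see \cite{DIM})? By Theorem~\ref{thm:left}, this is equivalent to the free Tortkara algebra being spanned by left bracketings.
\end{enumerate}

\end{document}
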